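\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Non-uniqueness of the sound speed in a cavity]{Non-uniqueness of the sound speed in photo-acoustic tomography in a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the data of thermo- and photoacoustic tomography in a perfectly reflecting cavity determine the speed of sound together with the initial pressure. The answer is negative in every smooth cavity of dimension $d\geq2$, even if the pressure is recorded on the whole wall for all time. For a generic smooth speed and any initial pressure made of finitely many modes, every small change of the speed on a compact set can be compensated exactly by a smooth change in an arbitrarily thin layer around that set. Hence the measurement map is not injective on any open set of pairs (speed, pressure). The proof combines a differential right inverse of the linearized system with the Nash--Moser theorem. We also show that in a ball the constant speed cannot be distinguished from certain Lipschitz speeds by any smooth, radial, compactly supported source.
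\end{abstract}

\maketitle

\section{Introduction}

In thermo- and photoacoustic tomography (TAT/PAT) one reconstructs the initial pressure $f$ of an acoustic wave from the pressure recorded on a surface around the object. If the detectors reflect sound, the object sits in a resonant cavity. When the speed of sound $c(x)$ is known, this version of the problem is well understood \cite{HK,SY,AM,NK}. In particular, Nguyen and Kunyansky \cite{NK} showed that, under the geometric control condition, $f$ is the sum of a Neumann series built from a dissipative time reversal.

All these methods take $c$ as an input, whereas in tissue it is known only roughly. Whether the data determine $c$ along with $f$ is one of the basic questions of the subject. In free space, uniqueness has been proved for radial speeds \cite{FH}, under harmonicity or monotonicity assumptions \cite{LU,KM,KU}, for certain piecewise constant speeds \cite{KL}, and when $f$ is a prescribed function of $c$ \cite{Mo}. The last paper reviews the literature and lists the general problem as open. On the negative side, the linearized problem is unstable \cite{SU}.

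Less is known in bounded geometries. Acosta \cite{Ac} obtained a conditional result in an enclosure. Feizmohammadi and Krupchyk \cite{FKr} recover a potential and generic initial data on a closed manifold with a known metric, and the one-dimensional case is studied in \cite{FKi}. Since complete boundary spectral data do determine $c$ \cite{Be}, and since reflected waves cross the object again and again, one could expect the walls to help.

In this paper we show that in a perfectly reflecting cavity uniqueness fails, and that the failure does not depend on any symmetry. Our main result, Theorem~\ref{T:main}, applies to a generic smooth speed in an arbitrary smooth cavity and to any finite number $N$ of its modes. It states that the speed can be changed in an arbitrary way on a compact set, provided that the change is small. A second change, confined to a thin layer around this set, then restores the $N$ frequencies and restores the $N$ modes exactly outside the layer. Finite sums of modes are dense. Therefore, arbitrarily close to \emph{any} speed and \emph{any} initial pressure there are two pairs with different speeds and identical data (Corollary~\ref{C:dense}). For one mode this is elementary, since one can alter the mode and read the new speed off the equation. For several modes a single function has to repair several elliptic equations at once. To our knowledge, no result of this kind was known.

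A non-zero finite sum of modes cannot vanish near the wall. Theorem~\ref{T:ball} shows that requiring this of the source does not restore uniqueness, even for the constant speed.

The proof of Theorem~\ref{T:main} follows Gromov's approach to underdetermined equations \cite[Section 2.3]{Gr}: one inverts the linearization by a differential operator and applies a Nash--Moser theorem. His theorem on generic operators does not apply here, because our operator has a very special form. The main work is to construct the inverse and to show that it exists at every point along actual eigenfunctions. The scheme also resembles gluing in general relativity \cite{CS,BCS}. Media that are invisible for finitely many scalar measurements were constructed in \cite{BCN}; here entire fields are preserved. Theorem~\ref{T:ball} is an application of the Gelfand--Levitan method \cite{GL}.

\section{Formulation of the problem and preliminaries}

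\subsection{The direct problem}

Let $\Omega\subset\mathbb R^d$, $d\geq2$, be a bounded connected domain with smooth boundary and outward normal $\nu$. It is convenient to work with $n=c^{-2}$. For $f\in H^1(\Omega)$, the pressure $u$ is the finite energy solution of
\begin{equation}\label{E:wave}
\left\{
\begin{array}{l}
n(x)\,u_{tt}-\Delta u=0,\quad (x,t)\in\Omega\times\mathbb R,\\[3pt]
\partial_\nu u=0,\quad (x,t)\in\partial\Omega\times\mathbb R,\\[3pt]
u(x,0)=f(x),\quad u_t(x,0)=0,\quad x\in\Omega .
\end{array}
\right.
\end{equation}
We allow the largest possible set of data,
\[
\Lambda(n,f)=u|_{\partial\Omega\times[0,\infty)} .
\]

\begin{problem}\label{P:joint}
Does $\Lambda(n,f)$ determine the pair $(n,f)$?
\end{problem}

Fix a non-empty open set $\Omega_0\subset\Omega$, the region occupied by the object. Let $\mathcal N$ be the set of positive $n\in C^\infty(\overline\Omega)$ equal to $1$ outside $\Omega_0$. With the $C^\infty$ topology it is a Baire space.

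Let $0=\mu_0<\mu_1\leq\mu_2\leq\dots$ be the Neumann eigenvalues of $\Delta\phi+\mu n\phi=0$, and let $\phi_0=1,\phi_1,\dots$ be a corresponding basis of real eigenfunctions (modes). We do not normalize them. If $f=\sum a_j\phi_j$, then
\begin{equation}\label{E:series}
u(x,t)=\sum_j a_j\cos(\sqrt{\mu_j}\,t)\,\phi_j(x).
\end{equation}
We will use the strong unique continuation property \cite{Ar}: a solution of $\Delta\phi+\mu n\phi=0$ in a connected open set is zero if its Taylor series vanishes at one point.

\subsection{Our approach to the inverse problem}

Fix $N\geq1$. In view of \eqref{E:series}, we want to change $n,\phi_1,\dots,\phi_N$ on a compact set while keeping the equations
\begin{equation}\label{E:system}
E_j:=\Delta\phi_j+\mu_j\,n\,\phi_j=0,\qquad j=1,\dots,N .
\end{equation}
These are $N$ equations for $N+1$ functions. Their linearization, with the numbers $\mu_j$ fixed, is
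\[
L(\dot n,\dot\phi)=\big((\Delta+\mu_jn)\dot\phi_j+\mu_j\phi_j\dot n\big)_{j=1}^N ,
\]
and its formal adjoint is
\[
L^*v=\Big(\sum_j\mu_j\phi_jv_j,\ (\Delta+\mu_1n)v_1,\ \dots,\ (\Delta+\mu_Nn)v_N\Big).
\]
Differential operators do not enlarge supports, so we look for a differential right inverse of $L$. An obvious obstruction is a non-zero solution of $L^*v=0$, that is, a linear relation among products of solutions. We begin by excluding such relations.

\section{A right inverse of the linearized system}\label{S:inverse}

\subsection{Products of solutions}

\begin{lemma}\label{L:products}
Let $\mathbb K$ be a field of characteristic zero with commuting derivations $\partial_1,\dots,\partial_d$. Let $n\in\mathbb K$ be such that the elements $\partial^\alpha n$ are algebraically independent over $\mathbb Q$, and let $\mu_1,\dots,\mu_N$ be distinct non-zero constants of $\mathbb K$. Suppose that $\phi_j\in\mathbb K\setminus\{0\}$ and $v_j\in\mathbb K$ satisfy \eqref{E:system} and $L^*v=0$. Then $v=0$.
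\end{lemma}

\begin{proof}
Suppose that $v\neq0$, and put $S_i=\sum_j\mu_j^i\phi_jv_j$. We have $S_1=0$. By the Vandermonde determinant, $S_1,\dots,S_N$ do not all vanish. So $S_i=0\neq S_{i+1}$ for some $i$, and
\begin{equation}\label{E:closed}
0=\tfrac12\Delta S_i=\sum_j\mu_j^i\,\nabla\phi_j\cdot\nabla v_j-n\,S_{i+1}.
\end{equation}
Let $\mathbb F_r$ be the subfield generated by the $\mu_j$ and by the derivatives of the $\phi_j$ and $v_j$ of order at most $r$. By \eqref{E:closed}, $n\in\mathbb F_1$, and hence $\partial^\beta n\in\mathbb F_{|\beta|+1}$.

It follows that $\partial^\beta\Delta\phi_j$ and $\partial^\beta\Delta v_j$ belong to $\mathbb F_{r-1}$ when $|\beta|=r-2$. Thus $\mathbb F_r$ is generated over $\mathbb F_{r-1}$ by the derivatives $\partial^\alpha\phi_j$, $\partial^\alpha v_j$ with $|\alpha|=r$ and $\alpha_d\leq1$. There are $O(r^{d-2})$ of these, so the transcendence degree of $\mathbb F_r$ over $\mathbb Q$ is $O(r^{d-1})$. But $\mathbb F_r$ contains $\binom{r-1+d}{d}$ algebraically independent derivatives of $n$. For large $r$ this is a contradiction.
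\end{proof}

\subsection{A universal identity}

We now regard $\mu_j$, $\partial^\alpha n$ and $\partial^\alpha\phi_j$ as independent variables. On complex polynomials in these variables we have the total derivatives $D_1,\dots,D_d$, with $D_i\mu_j=0$. Let $\mathcal J$ be the ideal generated by all $D^\beta E_j$, and let $\mathcal A$ be the quotient ring.

The relations $D^\beta E_j=0$ serve exactly to eliminate the variables $\partial^\alpha\phi_j$ with $\alpha_d\geq2$. Hence $\mathcal A$ is the polynomial ring in the \emph{coordinates}
\[
\mu_j,\qquad \partial^\alpha n,\qquad \partial^\alpha\phi_j\quad(\alpha_d\leq1).
\]
We call $|\alpha|$ the order of a coordinate. Let $J_r$ be the real vector space whose coordinates are the $\mu_j$ and those of order at most $r$.

\begin{prop}\label{P:identity}
For each $N$ there exist an integer $r$, a polynomial $\mathcal R\geq0$ on $J_r$, a non-zero polynomial $P(\mu_1,\dots,\mu_N)$, and matrix differential operators $\mathcal V$, $\mathcal Q$ with the following properties.
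\begin{itemize}
\item[(a)] The coefficients of $\mathcal V$ and $\mathcal Q$ are real polynomials in the $\mu_j$, $\partial^\alpha n$ and $\partial^\alpha\phi_j$, and those of $\mathcal Q$ belong to $\mathcal J$. For all smooth $n,\phi_1,\dots,\phi_N$, whether or not they solve \eqref{E:system},
\begin{equation}\label{E:identity}
L\,\mathcal Vh=\mathcal R\,h+\mathcal Qh .
\end{equation}
\item[(b)] The set $\{\mathcal R=0,\ P\neq0\}$ lies in a finite union of submanifolds of $J_r$ of codimension greater than $d$.
\end{itemize}
\end{prop}

To prove this proposition we need two lemmas. Consider linear differential expressions in unknowns $v_1,\dots,v_N$ with coefficients in $\mathcal A$. Let $M$ be their quotient by the $\mathcal A$-submodule generated by all total derivatives of the components of $L^*v$. The $D_i$ act on $M$ and obey the Leibniz rule. Define the ideal
\[
I=\{F\in\mathcal A:\ Fv_1=\dots=Fv_N=0\text{ in }M\},
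\]
let $\sqrt I$ be its radical, and write $|DF|^2=\sum_i(D_iF)^2$.

\begin{lemma}\label{L:ideal}
The ideal $I$ is not zero. If $F\in\sqrt I$, then $|DF|^2\in\sqrt I$.
\end{lemma}

\begin{proof}
Let $\mathbb K_0$ be the field of fractions of $\mathcal A$. If $I=0$, then some $v_j$ is non-zero in the vector space $M\otimes_{\mathcal A}\mathbb K_0$. The symmetric algebra of this space is a polynomial ring over $\mathbb K_0$, and the $D_i$ extend to it as commuting derivations. In its field of fractions we obtain a non-zero solution of $L^*v=0$, contrary to Lemma~\ref{L:products}.

Now let $F\in\sqrt I$ and $G=|DF|^2$. We may assume that $G\neq0$. We work in the localization $M_G$, where $G$ is invertible and the $D_i$ still act. Let $z$ be one of the $v_j$, and suppose that $F^kz=0$ with $k\geq1$.

Differentiating $F^{k+1}z=0$ gives $F^{k+1}D_iz=0$. Apply $D_i$ again and sum over $i$. Since $\sum_iD_i^2z$ is a multiple of $z$, we get $F^k\,DF\cdot Dz=0$. Therefore
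\[
0=DF\cdot D(F^kz)=kF^{k-1}Gz+F^k\,DF\cdot Dz=kF^{k-1}Gz,
\]
and $F^{k-1}z=0$. By induction, $z=0$ in $M_G$. This means that a power of $G$ annihilates $z$ in $M$.
\end{proof}

\begin{lemma}\label{L:null}
Let $\mathfrak p\neq0$ be a finitely generated prime ideal of $\mathcal A$ that contains no non-zero polynomial in $\mu_1,\dots,\mu_N$ alone. Then $|DF|^2\notin\mathfrak p$ for some $F\in\mathfrak p$.
\end{lemma}

\begin{proof}
Call a coordinate $y$, other than the $\mu_j$, \emph{active} if $\partial_y\mathfrak p\not\subset\mathfrak p$. If $y$ is not active, then $\mathfrak p$ contains the coefficients of each of its elements, viewed as a polynomial in $y$. So $\mathfrak p$ is generated by polynomials in the $\mu_j$ and the active coordinates. There are finitely many active coordinates, and by assumption there is at least one.

\emph{The case $d\geq3$.} Let $y$ be an active coordinate of the largest order $r$. Choose one of the above generators $F$ with $\partial_yF\notin\mathfrak p$, and a complex zero of $\mathfrak p$ at which $\partial_yF\neq0$. The coordinates of order $r+1$ can be varied freely without leaving the zero set of $\mathfrak p$, and the vector $DF$ is an affine function of them. It suffices to find a variation for which the increment of $DF$ has a non-zero square.

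Suppose that $y$ is a derivative of $\phi_j$. At the chosen point put
\[
\sigma(\xi)=\sum_{|\alpha|=r,\ \alpha_d\leq1}\frac{\partial F}{\partial(\partial^\alpha\phi_j)}\,\xi^\alpha .
\]
Take $\xi,\eta\in\mathbb C^d$ with $\xi\cdot\xi=\eta\cdot\eta=0$, and add $\xi^\beta+\eta^\beta$ to each coordinate $\partial^\beta\phi_j$ with $|\beta|=r+1$. Because $\xi$ and $\eta$ are null, the eliminated derivatives of order $r+1$ change by the same formula. The increment of $DF$ is $\sigma(\xi)\xi+\sigma(\eta)\eta$, and its square is $2\sigma(\xi)\sigma(\eta)\,\xi\cdot\eta$.

The polynomial $\sigma$ is non-zero and has degree at most one in $\xi_d$. So it is not divisible by the irreducible polynomial $\xi\cdot\xi$, and it is non-zero on a dense subset of the null cone. Hence the square is non-zero for suitable $\xi,\eta$.

If $y$ is a derivative of $n$, define $\sigma$ in the same way and add $\xi^\beta$ to $\partial^\beta n$, with $\xi$ arbitrary. The square is then $\sigma(\xi)^2\,\xi\cdot\xi$, which is not identically zero.

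\emph{The case $d=2$.} Put $\partial=(D_1-iD_2)/2$ and $\bar\partial=(D_1+iD_2)/2$. Suppose that $|DF|^2=4\,\partial F\,\bar\partial F\in\mathfrak p$ for all $F\in\mathfrak p$. A vector space is not the union of two proper subspaces, so one of $\partial,\bar\partial$ preserves $\mathfrak p$, say $\bar\partial$.

Define active coordinates with respect to the following free generators of $\mathcal A$ over $\mathbb C[\mu]$: the elements $\partial^a\phi_j$ with $a\geq1$, and the elements $\bar\partial^b\phi_j$, $\partial^a\bar\partial^bn$ with $a,b\geq0$, which we say have \emph{level} $b$. The derivation $\bar\partial$ raises the level by one, and
\[
\bar\partial(\partial^a\phi_j)=-\tfrac14\mu_j\,\partial^{a-1}(n\phi_j).
\]

Suppose that some coordinate with a level is active. Let $y$ be one of the largest level, and let $F$ be a generator with $\partial_yF\notin\mathfrak p$. The derivative of $\bar\partial F\in\mathfrak p$ with respect to the inactive coordinate $\bar\partial y$ equals $\partial_yF$, a contradiction. So only the $\partial^a\phi_j$, $a\geq1$, can be active.

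For a generator $F$, differentiate $\bar\partial F\in\mathfrak p$ with respect to the inactive coordinates $\phi_j$ and $\partial^{a-1}n$. This gives $\mu_j\,\partial F/\partial(\partial^a\phi_j)\in\mathfrak p$. Since $\mu_j\notin\mathfrak p$, no coordinate is active, which is again a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{P:identity}}]
Let $I_0\subset I$ be a finitely generated ideal. Its generators involve finitely many coordinates. So it has finitely many minimal primes, all finitely generated, which correspond to the irreducible components of its complex zero set. Call a minimal prime \emph{essential} if it contains no non-zero polynomial in the $\mu_j$ alone.

We claim that $I\not\subset\mathfrak p$ for every essential $\mathfrak p$. For $\mathfrak p=0$ this is the first part of Lemma~\ref{L:ideal}. Otherwise take $F\in\mathfrak p$ from Lemma~\ref{L:null}, and take $G\notin\mathfrak p$ lying in all the other minimal primes. Then $FG\in\sqrt{I_0}$, so $|D(FG)|^2\in\sqrt I$ by Lemma~\ref{L:ideal}. Modulo $\mathfrak p$ this element equals $G^2|DF|^2$, so it is not in $\mathfrak p$. The claim follows.

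For each essential $\mathfrak p$, add to $I_0$ an element of $I\setminus\mathfrak p$. Each essential prime of the new ideal strictly contains an essential prime of $I_0$. Start with $I_0=0$ and repeat this step $d+1$ times. We obtain $F_1,\dots,F_s\in I$ such that each component of their zero set either has codimension greater than $d$ or lies in a hypersurface $P(\mu)=0$. Put $\mathcal R=\sum F_i\overline{F_i}\in I$, where the bar conjugates the coefficients. The real points of a complex variety of codimension greater than $d$ form a finite union of submanifolds of codimension greater than $d$. This proves (b).

The inclusion $\mathcal R\in I$ means that $\mathcal Rv=\mathcal BL^*v$ for a differential operator $\mathcal B$ with coefficients in $\mathcal A$. Taking real parts, we may assume that $\mathcal B$ is real. Before passing to the quotient by $\mathcal J$, this identity reads $\mathcal BL^*=\mathcal R+\mathcal Q'$, where $\mathcal Q'$ has coefficients in $\mathcal J$. Now take formal adjoints. Since $\mathcal J$ is closed under total derivatives, (a) follows.
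\end{proof}

\subsection{Generic speeds}

Eigenfunctions are not at our disposal, so we must show that they avoid the zeros of $\mathcal R$. For a compact set $X\subset\Omega_0$, let $\mathcal O_{N,X}$ be the set of $n\in\mathcal N$ such that $\mu_1,\dots,\mu_N$ are simple and, for some choice of $\phi_1,\dots,\phi_N$, we have $\mathcal R>0$ at every point of $X$.

\begin{prop}\label{P:generic}
The set $\mathcal O_{N,X}$ is open and dense in $\mathcal N$.
\end{prop}

\begin{proof}
Simple eigenvalues and their eigenfunctions depend smoothly on $n$, so the set is open.

\emph{Step 1: choice of a starting point.} Under a perturbation $\dot n\in C_0^\infty(\Omega_0)$, the first order splitting of a multiple eigenvalue $\mu$ is governed by the form $-\mu\int\dot n\,\phi\psi\,dx$ on its eigenspace. By unique continuation, the product of two orthogonal eigenfunctions does not vanish identically in $\Omega_0$. So a suitable $\dot n$ splits the eigenvalue. Thus simplicity of $\mu_1,\dots,\mu_N$ is an open and dense condition (compare \cite{Uh}).

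Fix $x_*\in\Omega_0\setminus X$. The condition that a given non-zero rational polynomial in the numbers $\partial^\alpha n(x_*)$ does not vanish is also open and dense. By Baire's theorem, it suffices to approximate those $n$ for which $\mu_1,\dots,\mu_N$ are simple and the numbers $\partial^\alpha n(x_*)$ are algebraically independent over $\mathbb Q$. Fix such an $n$.

\emph{Step 2: all coordinates can be varied.} Perturb $n$ in a direction $\dot n\in C_0^\infty(\Omega_0)$, and allow the eigenfunctions to be rescaled. The variations satisfy
\begin{equation}\label{E:variation}
(\Delta+\mu_jn)\dot\phi_j=-(\dot\mu_jn+\mu_j\dot n)\phi_j,\qquad \partial_\nu\dot\phi_j=0 .
\end{equation}
We claim that for each $x\in X$ the resulting variations of the coordinates at $x$ fill all of $J_r$. If not, they obey a non-trivial linear relation
\begin{equation}\label{E:relation}
\langle\omega_0,\dot n\rangle+\sum_j\big(a_j\dot\mu_j+\langle\omega_j,\dot\phi_j\rangle\big)=0 .
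\end{equation}
Here $a_j\in\mathbb R$, and $\omega_0,\dots,\omega_N$ are combinations of the distributions $\partial^\alpha\delta_x$, with $\alpha_d\leq1$ in $\omega_1,\dots,\omega_N$.

A pure rescaling shows that $\langle\omega_j,\phi_j\rangle=0$. Since $\mu_j$ is simple, the Neumann problem $(\Delta+\mu_jn)z_j=\omega_j$ has a distributional solution, which is smooth away from $x$. Adding a multiple of $\phi_j$, we arrange that $\langle z_j,n\phi_j\rangle=a_j$. By \eqref{E:variation} and Green's formula,
\[
a_j\dot\mu_j+\langle\omega_j,\dot\phi_j\rangle=-\mu_j\langle\phi_jz_j,\dot n\rangle .
\]
So \eqref{E:relation} says that $\sum_j\mu_j\phi_jz_j=\omega_0$ in $\Omega_0$. In particular, $L^*z=0$ near $x_*$.

Apply Lemma~\ref{L:products} to the Taylor series at $x_*$, in the field of fractions of the ring of formal power series. The series of $\phi_j$ is non-zero by unique continuation. We find that the series of each $z_j$ vanishes, and hence $z_j=0$ in the connected set $\Omega\setminus\{x\}$. Thus $z_j$ is a finite combination of derivatives of $\delta_x$. If $z_j\neq0$, its terms with the largest $\alpha_d$ produce terms with $\alpha_d\geq2$ in $\omega_j$, which is impossible. Therefore $z_j=0$, and all the $a_j$ and $\omega_j$ vanish. This proves the claim.

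\emph{Step 3: transversality.} Since $X$ is compact, finitely many directions $\dot n$ and the $N$ rescalings suffice for all $x$ in a neighborhood of $X$. They define a family of functions $n$ and eigenfunctions, depending on a small parameter $s\in\mathbb R^m$, for which the map $(s,x)\mapsto$ (coordinates at $x$) is a submersion into $J_r$. The preimage of a submanifold of codimension greater than $d$ has dimension less than $m$, so its projection to the $s$-space has measure zero. The map $s\mapsto(\mu_1,\dots,\mu_N)$ is also a submersion, so $P(\mu)\neq0$ for almost every $s$. By Proposition~\ref{P:identity}(b), $\mathcal R>0$ on $X$ for almost every small $s$.
\end{proof}

\section{Non-uniqueness in the inverse problem}

Let $\mathcal G$ be the intersection of the sets $\mathcal O_{N,X}$ over all $N$ and over a sequence of compact sets $X$ exhausting $\Omega_0$. By Proposition~\ref{P:generic}, $\mathcal G$ is a dense $G_\delta$ subset of $\mathcal N$.

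\begin{theorem}\label{T:main}
Let $d\geq2$, $n\in\mathcal G$ and $N\geq1$. Let $K\subset W\subset\Omega_0$, with $K$ compact and $W$ open, and let $k\in\mathbb N$ and $\varepsilon>0$. Then there is $\delta>0$ with the following property. For every smooth $q$ supported in $K$ such that
\[
n+q>0,\qquad \|q\|_{L^d}<\delta,
\]
there is $p\in C_0^\infty(W\setminus K)$ with $\|p\|_{C^k}<\varepsilon$ such that $\tilde n=n+q+p\in\mathcal N$ and:
\begin{itemize}
\item[(i)] the numbers $\mu_1,\dots,\mu_N$ are Neumann eigenvalues for $\tilde n$, with eigenfunctions $\tilde\phi_j$ equal to $\phi_j$ outside $W$;
\item[(ii)] for every $f\in\operatorname{span}(\phi_0,\dots,\phi_N)$ there is $\tilde f\in C^\infty(\overline\Omega)$, with $\|\tilde f-f\|_{W^{2,d}}\leq\varepsilon\|f\|_{W^{2,d}}$, such that the solutions of \eqref{E:wave} for $(n,f)$ and $(\tilde n,\tilde f)$ coincide outside $W$ at all times. In particular,
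\[
\Lambda(\tilde n,\tilde f)=\Lambda(n,f).
\]
\end{itemize}
\end{theorem}

We will use the Nash--Moser theorem with quadratic error, in the form given by Hamilton \cite[Part III, Theorem 3.3.1]{Ha}.

\begin{prop}\label{P:NM}
Let $\mathbf F,\mathbf G,\mathbf H$ be tame Fr\'echet spaces, let $U$ be a neighborhood of the origin in $\mathbf F\times\mathbf G$, and let $A:U\to\mathbf H$ be a smooth tame map with $A(0,0)=0$. Suppose that there are smooth tame maps $V(\zeta,q)h$, linear in $h$, and $Q(\zeta,q)\{e,h\}$, bilinear in $e$ and $h$, such that
\[
D_\zeta A(\zeta,q)\,V(\zeta,q)h=h+Q(\zeta,q)\{A(\zeta,q),h\}
\]
for all $(\zeta,q)\in U$ and $h\in\mathbf H$. Then for every $q$ near $0$ there is $\zeta$ with $(\zeta,q)\in U$ and $A(\zeta,q)=0$.
\end{prop}

Banach spaces are tame. If $X$ is a compact manifold with boundary, so are $C^\infty(X)$ and the space $\dot C^\infty(X)$ of functions vanishing to infinite order on $\partial X$. Nonlinear differential operators are smooth tame maps. See \cite[Part II, Sections 1.3 and 2.2]{Ha}.

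\begin{proof}[\textbf{Proof of Theorem~\ref{T:main}}]
Choose open sets with smooth boundaries such that $K\subset\Omega_1\Subset\Omega_2\Subset W$, and put $X=\overline\Omega_2\setminus\Omega_1$. Scale the eigenfunctions so that $\mathcal R>0$ on $X$.

\emph{Step 1: moving the error into the layer $X$.} Take $\psi_j\in C_0^\infty(\operatorname{int}X)$ with $\int\psi_j\phi_j\,dx\neq0$. Consider pairs $(y,\tau)\in W^{2,d}(\Omega)\times\mathbb R$ with $\partial_\nu y=0$ and $\int y\phi_j\,dx=0$. Since $\mu_j$ is simple, the map $(y,\tau)\mapsto(\Delta+\mu_jn)y-\tau\psi_j$ is an isomorphism from this space onto $L^d(\Omega)$.

Recall that $W^{2,d}\subset L^\infty$. Hence, for small $q\in\mathbf G:=L^d(K)$, there is a unique such pair $(y_j,\tau_j)$ with
\[
\big(\Delta+\mu_j(n+q)\big)(\phi_j+y_j)=\tau_j\psi_j .
\]
It depends analytically on $q$ and vanishes for $q=0$. Near $X$ it satisfies the equation $(\Delta+\mu_jn)y_j=\tau_j\psi_j$, which does not contain $q$. By interior estimates, every $C^l(X)$ norm of $y_j$ is bounded by a multiple of $\|y_j\|_{W^{2,d}}+|\tau_j|$, and the same is true for the derivatives with respect to $q$. So $q\mapsto y_j|_X$ is a smooth tame map into $C^\infty(X)$.

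Let $\chi\in C_0^\infty(\Omega_2)$ equal $1$ near $\overline\Omega_1$. The function $\big(\Delta+\mu_j(n+q)\big)(\phi_j+\chi y_j)$ is supported in the interior of $X$.

\emph{Step 2: removing the error.} Let $\mathbf F=\dot C^\infty(X)^{N+1}$ and $\mathbf H=\dot C^\infty(X)^N$. For $\zeta=(p,w_1,\dots,w_N)\in\mathbf F$ put
\[
\tilde\phi_j=\phi_j+\chi y_j+w_j,\qquad
A_j(\zeta,q)=\big(\Delta+\mu_j(n+p)\big)\tilde\phi_j\quad\text{on }X .
\]
By Step 1, $A$ is a smooth tame map into $\mathbf H$, and $A(0,0)=0$. Its derivative $D_\zeta A$ is the operator $L$ formed with the functions $n+p$ and $\tilde\phi_j$. For these functions, $E_j=A_j$.

Form $\mathcal R$, $\mathcal V$ and $\mathcal Q$ with the same functions. On a small neighborhood $U$ of the origin we still have $\mathcal R>0$ on $X$, and we define $V(\zeta,q)h=\mathcal V(h/\mathcal R)$. This belongs to $\mathbf F$, because $\mathcal V$ is a differential operator. By \eqref{E:identity},
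\[
D_\zeta A\,Vh=h+\mathcal Q(h/\mathcal R).
\]
Each coefficient of $\mathcal Q$ is a finite sum of polynomials multiplied by derivatives $D^\beta E_j$. Replacing $E_j$ by $e_j$ in these sums, we write the last term as $Q(\zeta,q)\{A(\zeta,q),h\}$, with $Q$ bilinear. Both $V$ and $Q$ are differential operators, so they are smooth and tame.

Proposition~\ref{P:NM} now gives a solution $\zeta$ of $A(\zeta,q)=0$ for all $\|q\|_{L^d}<\delta$. By shrinking $U$ and $\delta$, we can make $\zeta$ as small as we wish in $C^k$ and in $C^2$. In particular, we may assume that $n+p>0$.

\emph{Step 3: conclusion.} Extend $p$ and $w_j$ by zero; the extensions are smooth. Then $\Delta\tilde\phi_j+\mu_j\tilde n\tilde\phi_j=0$ in all of $\Omega$, and $\tilde\phi_j=\phi_j$ outside $\Omega_2$. For smooth $q$, the $\tilde\phi_j$ are smooth by elliptic regularity. This proves (i).

For $f=a_0+\sum_1^Na_j\phi_j$, put $\tilde f=a_0+\sum_1^Na_j\tilde\phi_j$. The two waves agree outside $W$ by \eqref{E:series}. The estimate in (ii) holds because $y_j$ and $w_j$ are small and the span is finite-dimensional.
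\end{proof}

\begin{remark}
The function $\tilde n$ does not depend on $f$, so several illuminations taken from the same span give no more information than one. Since $q$ only has to be small in $L^d$, it can represent an inclusion of any fixed contrast and sufficiently small volume.
\end{remark}

\begin{corollary}\label{C:dense}
Every non-empty open subset of $\mathcal N\times H^1(\Omega)$ contains smooth pairs $(n,f)$ and $(\tilde n,\tilde f)$ with $\tilde n\neq n$ and $\Lambda(\tilde n,\tilde f)=\Lambda(n,f)$.
\end{corollary}

\begin{proof}
The set $\mathcal G$ is dense in $\mathcal N$, and for each $n$ the finite sums of modes are dense in $H^1(\Omega)$. So the open set contains a pair $(n,f)$ to which Theorem~\ref{T:main} applies. Take $K$ to be a ball, $k$ large, $\varepsilon$ small, and $q\neq0$ small in $C^\infty$.
\end{proof}

\section{Sources that vanish near the wall}

In this section $\Omega$ is the unit ball of $\mathbb R^3$.

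\begin{theorem}\label{T:ball}
There are functions $\tilde n(|x|)\not\equiv1$, with $\tilde n\in C^\infty[0,1]$ arbitrarily close to $1$ and $\tilde n=1$ on $[3/4,1]$, that have the following property. For every radial $f\in C_0^\infty(\Omega)$ there is a radial $\tilde f\in C^2(\overline\Omega)$, equal to $f$ for $|x|\geq3/4$, such that
\[
\Lambda(\tilde n,\tilde f)=\Lambda(1,f).
\]
If $f\geq0$ and $f>0$ for $|x|\leq3/4$, then $\tilde n$ can be chosen so that $\tilde f\geq0$.
\end{theorem}

As a function of $x$, such an $\tilde n$ is Lipschitz, and smooth away from the origin.

\begin{proof}
Let $u$ be the solution of \eqref{E:wave} for the pair $(1,f)$, and let $r=|x|$. The function $Y=ru$ is smooth and satisfies
\[
Y_{tt}=Y_{rr},\qquad Y(0,t)=0,\qquad Y_r(1,t)=Y(1,t).
\]

\emph{Step 1: a transmutation operator.} Take a non-zero even function $b\in C_0^\infty(-\frac12,\frac12)$ and a small number $s\neq0$. Let $g$ be the even function with $g(1+t)=s\,(b'(t)+b(t))$ for $t\geq-1$, and put
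\[
G(r,\rho)=g(r+\rho)-g(r-\rho),\qquad 0\leq r,\rho\leq1 .
\]
This kernel is symmetric and satisfies $G_{rr}=G_{\rho\rho}$. It vanishes for $r=0$ and for $r,\rho\geq3/4$. Since $(g'-g)(1+t)=s(b''-b)(t)$ is even in $t$, we also have $G_r=G$ at $r=1$.

For small $s$, the Gelfand--Levitan equation
\begin{equation}\label{E:GL}
H(r,\rho)+G(r,\rho)+\int_r^1H(r,\sigma)G(\sigma,\rho)\,d\sigma=0
\end{equation}
has a unique solution $H$, which is smooth on $[0,1]^2$ and equals $-G+O(s^2)$. From \eqref{E:GL} we see that $H(0,\rho)=0$, that $H=0$ for $r,\rho\geq3/4$, and that $H_\rho=H$ at $\rho=1$. Put
\[
m(r)=-2\frac{d}{dr}H(r,r)=4g'(2r)+O(s^2).
\]
Then $m\not\equiv0$ for small $s$.

Apply $\partial_r^2-\partial_\rho^2$ to \eqref{E:GL} and integrate by parts twice. The boundary terms at $\sigma=1$ cancel by the Robin conditions. We find that $H_{rr}-H_{\rho\rho}-m(r)H$ solves the homogeneous version of \eqref{E:GL}, so it vanishes. Define
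\[
(Ty)(r)=y(r)+\int_r^1H(r,\rho)\,y(\rho)\,d\rho .
\]
The same integration by parts gives
\[
(Ty)''-m\,Ty=T(y'')\qquad\text{whenever }y'(1)=y(1).
\]
Moreover, $(Ty)(0)=y(0)$, and $Ty=y$ on $[3/4,1]$.

\emph{Step 2: the new speed.} Let $\psi$ be the image under $T$ of the function $r$. Then $\psi''=m\psi$ and $\psi(0)=\psi''(0)=0$. So $\psi/r$ is smooth, close to $1$, and has zero derivative at $r=0$. Define $R(r)$ and $\tilde n$ by
\[
\frac1{R(r)}=1+\int_r^1\frac{d\rho}{\psi(\rho)^2},\qquad
\tilde n(R(r))=\Big(\frac{\psi(r)}{R(r)}\Big)^4 .
\]
The function $\psi^{-2}-(\psi'(0)r)^{-2}$ is smooth on $[0,1]$. It follows that $R/r$ is smooth and tends to $1$ in $C^\infty[0,1]$ as $s\to0$. Thus $R$ is a diffeomorphism of $[0,1]$, and $\tilde n\to1$ in $C^\infty[0,1]$.

On $[3/4,1]$ we have $R=\psi=r$ and $\tilde n=1$. Also $R'=R^2/\psi^2=\tilde n^{-1/2}$. If $\tilde n\equiv1$, then $R=\psi=r$ everywhere and $m\equiv0$, which is false.

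\emph{Step 3: the new wave.} Put $\tilde Y=TY$ and $\tilde u=\tilde Y/\psi$. Then $\tilde Y_{tt}=\tilde Y_{rr}-m\tilde Y$, and therefore
\[
\tilde u_{tt}=\psi^{-2}(\psi^2\tilde u_r)_r=\frac1{\tilde n(R)\,R^2}\,(R^2\tilde u_R)_R .
\]
Both $\tilde Y$ and $\tilde Y_{rr}$ vanish at $r=0$. So $\tilde u$ is smooth in $R\in[0,1]$, with $\tilde u_R=0$ at $R=0$. Setting $R=|x|$, we obtain a $C^2$ solution of $\tilde n\tilde u_{tt}=\Delta\tilde u$ in the ball. It is even in $t$ and coincides with $u$ for $|x|\geq3/4$. Hence it solves \eqref{E:wave} with $\tilde f=\tilde u(\cdot,0)$ and has the same data as $u$.

Finally, $H=O(s)$ in $C^1$ and $H(0,\rho)=0$. So $\tilde f\to f$ uniformly as $s\to0$, which gives the last assertion.
\end{proof}

\section{Conclusions}

The answer to Problem~\ref{P:joint} is negative in every smooth reflecting cavity of dimension $d\geq2$. Complete boundary data and unlimited time do not suffice, and neither does knowing the speed in advance to high accuracy. For a generic speed and a dense set of initial pressures, the data are compatible with every sufficiently small change of the speed on a given compact subset of the object. A uniqueness theorem in this setting must therefore exclude a dense set of pairs, for instance by an assumption on the excited modes of the kind used in \cite{FKr}.

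These results have limits. The set $\mathcal G$ is not explicit, and the number $\delta$ in Theorem~\ref{T:main} depends on $N$. For sources that vanish near the wall we proved non-uniqueness only in the radial case, with a speed that is merely Lipschitz at the center. Both constructions rely on the presence of walls, so they do not settle the corresponding question in free space.

\end{document}
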